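# The exact maximum size of a bipartite 1-planar graph with prescribed parts

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $f(x,y)$ be the maximum number of edges of a simple bipartite 1-planar graph with parts of sizes $x$ and $y$, and put $n=x+y$. For $2\le x\le y$, the best earlier results known to me are the following.

* Karpov [4] proved $f\le 3n-8$, and $f\le 3n-9$ if $n$ is odd or $n=6$. These bounds are tight as functions of $n$ alone.
* Huang, Ouyang and Dong [3], the source paper, proved $f\le 6x+2y-12$. A construction of Czap, Przybyło and Škrabuľáková [2] attains this bound when $y\ge 6x-12$.
* Biedl and Wittnebel [1] proved that a nonempty independent set $T$ of vertices of degree at least 3 in a 1-planar graph satisfies $2|T_3|+\sum_{i\ge4}(3i-6)|T_i|\le 12|V\setminus T|-24$, where $T_i$ consists of its vertices of degree $i$. This implies $f\le 4x+\frac73y-8$.

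I know of no determination of $f$, even asymptotically, for a fixed ratio $1<y/x<6$. The literature is quoted from memory, and none of these results is used in the proofs.

We prove a new inequality and then determine $f$ exactly.

**Theorem 1.** A bipartite 1-planar graph with $m$ edges and parts of sizes $x\ge2$ and $y\ge0$ satisfies
$$5m\le 18x+12y-36 .$$

Call a pair $(x,y)$ with $3\le x\le y\le 6x-12$ *exceptional* if at least one of the following holds:

* **(E1)** $6x-12-y\in\{2,5,7,10,12\}$;
* **(E2)** $y=x+1$;
* **(E3)** $y=x+3$ and $3\nmid x$;
* **(E4)** $(x,y)\in\{(3,3),(5,9),(8,14),(9,17)\}$.

**Theorem 2.** Let $2\le x\le y$. If $y\ge 6x-12$, then $f(x,y)=6x+2y-12$. If $y\le 6x-12$, then
$$
f(x,y)=\left\lfloor\frac{18x+12y-36}{5}\right\rfloor-
\begin{cases}1&\text{if $(x,y)$ is exceptional,}\\0&\text{otherwise.}\end{cases}
$$

Theorem 1 and the second formula of Theorem 2 are the new results. Throughout, put
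$$d=y-x,\qquad u=6x-12-y .$$
The bound of Theorem 1 is smaller than that of [3] by $2u/5$, smaller than the bound derived from [1] by $u/15$, and smaller than $3n-8$ by $(3d-4)/5$. It therefore improves all three by a term linear in $n$ for every fixed ratio $1<y/x<6$.

Theorem 2 also gives a complete answer to a question of Sopena (see [2, 3]): the least number of edges whose removal makes $K_{x,y}$ 1-planar is $xy-f(x,y)$. The answer given in [3] is exact only for $y\ge6x-12$.

**Borrowed ideas.** Adding uncrossed edges around crossings and counting faces is a standard technique, and a version of it is used in [2, 3]. Filling triangles with copies of $K_{3,3}$ comes from [2]. Nested cycles appear in the known nearly balanced constructions.

**Conventions.** Drawings are on the sphere. As usual, adjacent edges do not cross, since such a crossing can be removed. The parts are $X$ (*black*, of size $x$) and $Y$ (*white*, of size $y$). The *slack* of a graph is
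$$s=18x+12y-36-5m .$$

## 2. Proof of Theorem 1

Fix a 1-planar drawing of a bipartite graph $G$ with $n\ge4$ vertices.

**Lemma 3.** There is a connected loopless plane multigraph $P$ on $V(G)$, containing all uncrossed edges of $G$, in which every face is one of the following:

* a *triangle*, bounded by a 3-cycle and containing no part of $G$;
* a *kite*, bounded by a 4-cycle coloured black, black, white, white, and containing exactly one crossing pair of edges of $G$ as its diagonals.

*Proof.* The four ends of a crossing pair are distinct, and their cyclic colour order is black, black, white, white. Join consecutive ends by new arcs that closely follow the half-edges. These arcs are uncrossed and enclose a kite. Temporarily remove the crossed edges and mark the kites. Add edges in unmarked faces until the multigraph is connected.

A face of length 2 is bounded by two parallel edges, at most one of which belongs to the drawing of $G$. Delete one that does not. The face on its other side absorbs the 2-face and keeps its boundary vertex sequence and any mark. Repeat until no 2-face remains.

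Suppose an unmarked face has a boundary walk $v_0v_1v_2v_3\ldots$ of length at least 4. If $v_0=v_2$, a closed curve through the face joining these two corners separates $v_1$ from $v_3$. Hence $v_0\ne v_2$ or $v_1\ne v_3$, and we can cut off a triangle by a chord that is not a loop. Repeat until all unmarked faces have length 3. As there are no loops, they are bounded by 3-cycles. ∎

Write $P_X=P[X]$ and $P_Y=P[Y]$. An edge or face is *mixed* if it has vertices of both colours. A triangle has *type $i$* if it has exactly $i$ white vertices. Let

* $k$ be the number of kites;
* $t_i$ be the number of triangles of type $i$;
* $e$ be the number of edges of $P_Y$;
* $z$ be the number of mixed edges of $P$ that do not belong to the drawing of $G$.

Every mixed face has exactly two mixed sides, so $P$ has $k+t_1+t_2$ mixed edges. Euler's formula and double counting give
$$
\begin{aligned}
2n-4&=2k+t_0+t_1+t_2+t_3,\\
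m+z&=3k+t_1+t_2,\\
2e&=k+t_2+3t_3 .
\end{aligned}\tag{1}
$$
Combining these equations with coefficients $9,-5,-3$ yields
$$s=9t_0+4t_1+t_2+5z+6(e-y).$$

For a component $Q$ of $P_Y$, let $\tau(Q)$ be the number of type 1 triangles whose white vertex lies in $Q$, and put
$$\sigma(Q)=6\bigl(|E(Q)|-|V(Q)|\bigr)+4\tau(Q).$$
Then
$$s=9t_0+t_2+5z+\sum_Q\sigma(Q).\tag{2}$$
Only tree components could contribute negatively. The next lemma controls them.

**Lemma 4.** Let $v$ be a white vertex with $\deg_Gv\ge3$. If $v$ is isolated in $P_Y$, it lies on at least three type 1 triangles. If $v$ has degree 1 in $P_Y$, it lies on at least one. The same statements hold for black vertices, $P_X$ and type 2 triangles.

*Proof.* If $v$ is isolated in $P_Y$, all faces at $v$ are type 1 triangles. In particular $v$ lies on no kite, so there are $\deg_Pv\ge\deg_Gv\ge3$ such faces.

Now let $vv'$ be the only edge of $P_Y$ at $v$. If $P$ has at least two mixed edges at $v$, then two of them are consecutive around $v$, and the face between them is a type 1 triangle.

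Otherwise $v$ has exactly two edges in $P$, namely $vv'$ and a mixed edge $vb$. Each of the two faces at $v$ contains at most one diagonal ending at $v$. Since $\deg_Gv\ge3$, both faces are kites. Each then contains a diagonal joining $v'$ to $b$, contradicting the simplicity of $G$.

The argument is symmetric in the colours. ∎

Suppose that all white vertices have degree at least 3 in $G$. A tree is a single vertex or has at least two leaves, so every tree component $Q$ of $P_Y$ has $\tau(Q)\ge2$. Therefore
$$\sigma(Q)\ge2\ \text{ if $Q$ is a tree},\qquad \sigma(Q)\ge0\ \text{ otherwise}.\tag{3}$$

*Proof of Theorem 1.* Deleting a white vertex of degree at most 2 lowers the slack by at least 2. So we may assume that there is no such vertex. If $y=0$, then $s=18x-36\ge0$. Otherwise $n\ge4$, and (2) and (3) give $s\ge0$. ∎

Theorem 1 implies the bound of [3]. Delete all white vertices of degree at most 2, leaving $y'$ white vertices and $m'\ge3y'$ edges. Then $3m'=5m'-2m'\le18x+6y'-36$, and so
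$$m\le m'+2(y-y')\le 6x+2y-12.\tag{4}$$

## 3. The upper bound for exceptional pairs

### 3.1 Graphs of small slack

In this subsection assume that $x\ge3$, that $s\le2$, and that every white vertex has degree at least 3. By Theorem 1, the last assumption is automatic if $s\le1$. Every black vertex has degree at least 4, because deleting one of degree at most 3 would lower the slack by at least 3.

By (2) and (3), $t_0=z=0$. If a component $Q$ of $P_Y$ is not a tree, then $\sigma(Q)\le2$ forces $|E(Q)|=|V(Q)|$ and $\tau(Q)=0$. By Lemma 4, $Q$ has minimum degree at least 2. Thus:

> **(A)** Every component of $P_Y$ that is not a tree is a cycle (possibly of length 2) with $\tau=0$.

For the rest of this subsection, assume also that **$P_Y$ has no tree component**. By (2) and (3), this too is automatic if $s\le1$. Then
$$t_1=0,\qquad t_2=s,\qquad e=y.$$

Each type 3 triangle is bounded by a whole component of $P_Y$. Different ones are bounded by different components, since black vertices exist. Call the remaining components of $P_Y$ *rings*, and let $L$ be their total length, so that $y=3t_3+L$. Eliminating $k$ from the first and third equations of (1), and using $u=5y-3(2d+4)$, we get
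$$2d+4=5t_3+s,\qquad u=5L-3s.\tag{5}$$

**Bands.** In each mixed face, join the midpoints of the two mixed sides by an arc. These arcs form disjoint simple closed curves. The cyclic sequence of faces along one such curve is a *band*.

Each arc cuts its face into a collar of its black vertex or edge and a collar of its white vertex or edge. Hence each region cut out by the curves is a regular neighbourhood of one component of $P_X$ or $P_Y$, with its monochromatic faces filled in. The bands at a component $Q$ therefore correspond bijectively to those faces of the plane graph $Q$ that are not faces of $P$. Each band runs along the corresponding boundary walk.

Let $\mathcal T$ be the graph whose nodes are the components of $P_X$ and $P_Y$ and whose edges are the bands. Every curve separates the sphere, so $\mathcal T$ is a tree. In $\mathcal T$, the boundary of a type 3 triangle has degree 1, a ring has degree 2, and a black component $Q$ has degree $|E(Q)|-|V(Q)|+2$.

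A black leaf of $\mathcal T$ is thus a tree component of $P_X$, which forces $t_2\ge2$ by Lemma 4. Consequently:

> **(B)** If $s\le1$, the leaves of $\mathcal T$ are exactly the boundaries of the type 3 triangles. In particular, $t_3\ge2$.

Consider a band along a white cycle $w_1\ldots w_\ell$. Since $t_1=0$, it has $\ell$ faces, separated by mixed edges $w_ib_i$, with indices modulo $\ell$. The face between $w_ib_i$ and $w_{i+1}b_{i+1}$ is a triangle if $b_i=b_{i+1}$ and a kite otherwise. Two kites sharing the edge $w_ib_i$ contain the diagonals $w_ib_{i-1}$ and $w_ib_{i+1}$. Since $G$ is simple,
$$b_{i-1}\ne b_i\ \text{ and }\ b_i\ne b_{i+1}\quad\Longrightarrow\quad b_{i-1}\ne b_{i+1}.\tag{6}$$

Let $j\le s\le2$ be the number of triangles in the band, so that it has $\ell-j$ kites. The following cases are impossible.

* If $\ell-j=0$, the band surrounds a single black vertex of degree $j\le2$.
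* If $\ell-j=1$, the cyclic word $b_1\ldots b_\ell$ changes letter exactly once.
* If $\ell-j=2$ and $j\le1$, the word has only two letters and the two kites are consecutive, contradicting (6).

Hence $\ell\ge3$, and $\ell\ge4$ if $j\ge1$. A white cycle of length at least 4 is a ring, so:

> **(C)** Every ring has length at least 3. If $s\ge1$, then $L\ge4$.

Finally, suppose $L=5$ and $s\le1$. By (C) there is exactly one ring, and it has length 5. Consider a band along it. If $j=0$, then (6) shows that $b_1,\dots,b_5$ are distinct. If $j=1$, say $b_5=b_1$, then (6) gives $b_1\ne b_3$ and $b_2\ne b_4$, so $b_1,\dots,b_4$ are distinct. The two bands along the ring lead to different black components, because $\mathcal T$ is a tree. Thus:

> **(D)** If $L=5$ and $s\le1$, then $x\ge10-s$.

### 3.2 Excluding equality

Define the *residue* $r\in\{0,1,2,3,4\}$ of $(x,y)$ by
$$r\equiv18x+12y-36\equiv 3u\equiv2d+4\pmod 5.$$
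A graph has $\lfloor(18x+12y-36)/5\rfloor$ edges exactly when $s=r$.

**Proposition 5.** If $(x,y)$ is exceptional, then $s\ne r$. Hence $s\ge r+5$.

*Proof.* Suppose $s=r$. Recall that all of §3.1 applies whenever $s\le1$.

**(E1).** If $u\in\{5,10\}$, then $s=0$ and (5) gives $L\in\{1,2\}$. If $u\in\{2,7,12\}$, then $s=1$ and $L\in\{1,2,3\}$. Both conclusions contradict (C).

**(E2).** Here $s=1$, and (5) gives $t_3=1$, contradicting (B).

**(E3).** Here $s=0$ and $t_3=2$. By (B), $\mathcal T$ is a path whose ends are white 3-cycles. Every black component therefore has equally many vertices and edges. Since $t_2=0$, Lemma 4 shows that it is a cycle. Every band consists of kites, so it joins two cycles of equal length. All components thus have length 3, and $3\mid x$, a contradiction.

**(E4).** For $(3,3)$ we would have $m=10>xy$. For $(8,14)$ we have $s=1$ and $L=5$, and for $(9,17)$ we have $s=0$ and $L=5$. Both contradict (D).

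It remains to treat $(5,9)$, where $s=2$ and $u=9$. Deleting a white vertex of degree at most 2 would leave a graph of slack 0 with parts $(5,8)$, which was excluded under (E3). So all white degrees are at least 3, and hence $t_0=z=0$ and (A) holds.

If $P_Y$ has no tree component, then (5) gives $L=3$, contradicting (C). Otherwise, (2), (3) and (A) show that there is exactly one tree component $Q$, and that
$$t_1=\tau(Q)=2,\qquad t_2=0,\qquad e=8.$$
Now (1) gives $24=2k+2+t_3$ and $16=k+3t_3$, so $t_3=2$. The two type 3 triangles use six white vertices outside $Q$. By Lemma 4, $Q$ has at least two vertices. Any further cycle would also need at least two. So $Q$ is a path on the remaining three white vertices.

Both edges of $Q$ have kites on both sides. The middle vertex of $Q$ thus lies on four distinct kites and is an end of four diagonals. It has degree at least 4 in $P$, so it is also an end of at least two mixed edges of $P$. These belong to $G$ because $z=0$. Its degree in $G$ is therefore at least $6>x$, a contradiction. ∎

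## 4. Constructions

We now construct graphs of slack $r$ for all non-exceptional pairs with $3\le x\le y\le6x-12$, and of slack $r+5$ for the exceptional pairs. In this range $d,u\ge0$. Since $d+u=5x-12$, the pair $(d,u)$ determines $(x,y)$.

### 4.1 Caps and four operations

A *cap* is the following drawing of $K_{3,3}$ in a disc. Put three black vertices on the boundary and three white vertices on a smaller concentric circle. Join corresponding vertices by three spokes, and draw both diagonals in each of the three quadrilaterals between the circles. The circles are not edges, and the central disc is empty. Two caps glued along their boundaries form a drawing of $K_{3,6}$.

The following operations apply to any drawing containing a cap. They keep the graph simple, bipartite and 1-planar.

* **Split.** Erase the interior of the cap, divide it into three triangles around a new black vertex, and put a cap in each.
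* **Nest.** Put a colour-reversed cap in the central disc, and an ordinary cap in the central disc of that one.
* **Add.** Add a white vertex of degree 2 along a boundary arc of the cap, and shrink the cap slightly.
* **Delete.** Delete a white vertex of the cap.

| Operation | Change in $(x,y,m)$ | Change in $(d,u)$ | Change in $s$ |
|---|---|---|---|
| Split | $(1,6,18)$ | $(5,0)$ | $0$ |
| Nest | $(3,3,18)$ | $(0,15)$ | $0$ |
| Add | $(0,1,2)$ | $(1,-1)$ | $2$ |
| Delete | $(0,-1,-3)$ | $(-1,1)$ | $3$ |

After Split, Nest or Add, the drawing still contains a cap.

### 4.2 Patches

Let $H$ be a connected plane graph on black vertices whose bounded faces are triangles. Let $b_1\ldots b_\ell$ be a cyclic word obtained from its outer boundary walk by doubling $j$ entries, and suppose that $b_{i-1}\ne b_{i+1}$ for all $i$.

Place white vertices $w_1,\dots,w_\ell$ on a circle around $H$, and draw non-crossing spokes $w_ib_i$ in the order of the walk. Whenever $b_i\ne b_{i+1}$, draw the diagonals $w_ib_{i+1}$ and $w_{i+1}b_i$ in the quadrilateral between the two spokes. Put a cap in every bounded face of $H$, and erase the edges of $H$.

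The result is a *patch*: a 1-planar drawing in a disc with $\ell$ white boundary vertices. The condition on the word makes it simple. If $H$ has $t$ bounded faces, the patch has $3t$ interior white vertices and $3\ell-2j+9t$ edges.

We use the following patches. The subscript is $\ell$, and the vertices of $H$ are written as digits.

| Patch | $H$ | Word | Black | Interior white | Edges |
|---|---|---|---|---|---|
| $A_4$ | triangulated quadrilateral | 1234 | 4 | 6 | 30 |
| $A_5$ | triangulated pentagon | 12345 | 5 | 9 | 42 |
| $A_6$ | triangles 123, 145 | 123145 | 5 | 6 | 36 |
| $A_8$ | triangles 123, 456 and edge 14 | 12314564 | 6 | 6 | 42 |
| $B_4$ | triangle | 1123 | 3 | 3 | 19 |
| $B_5$ | triangulated quadrilateral | 11234 | 4 | 6 | 31 |
| $B_6$ | triangle 123 and edge 14 | 123144 | 4 | 3 | 25 |
| $B_8$ | triangle 123 and path 145 | 12314554 | 5 | 3 | 31 |
| $Z_4$ | edge 12 | 1122 | 2 | 0 | 8 |
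| $Z_6$ | path 123 | 112332 | 3 | 0 | 14 |

Gluing two patches with the same $\ell$ along their boundaries, written $+$, gives a bipartite 1-planar graph. It is simple because the two patches share no black vertex.

We need three more drawings.

* For $\ell\in\{4,6\}$, obtain $R_\ell$ by gluing a colour-reversed $Z_\ell$ to a triangulated black $\ell$-gon whose $\ell-2$ triangles have been replaced by caps.
* Obtain $K^+$ from the drawing of $K_{3,6}$ by putting a black vertex of degree 3 in the central disc of one cap.

### 4.3 Non-exceptional pairs

Each seed in the following table contains a cap and has slack $r$. The seed $K_{3,5}$ is obtained from $K_{3,6}$ by Delete.

| $r$ | Seed | $(x,y,m)$ | $(d,u)$ |
|---|---|---|---|
| 0 | $K_{3,6}$ | $(3,6,18)$ | $(3,0)$ |
| 0 | $A_4+A_4$ | $(8,16,60)$ | $(8,20)$ |
| 0 | $A_5+A_5$ | $(10,23,84)$ | $(13,25)$ |
| 0 | $A_8+A_8$ | $(12,20,84)$ | $(8,40)$ |
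| 1 | $A_4+B_4$ | $(7,13,49)$ | $(6,17)$ |
| 1 | $A_5+B_5$ | $(9,20,73)$ | $(11,22)$ |
| 1 | $A_6+B_6$ | $(9,15,61)$ | $(6,27)$ |
| 1 | $A_8+B_8$ | $(11,17,73)$ | $(6,37)$ |
| 2 | $R_4$ | $(4,8,26)$ | $(4,4)$ |
| 2 | $R_6$ | $(6,15,50)$ | $(9,9)$ |
| 2 | $B_4+B_4$ | $(6,10,38)$ | $(4,14)$ |
| 2 | $B_6+B_6$ | $(8,12,50)$ | $(4,24)$ |
| 3 | $K_{3,5}$ | $(3,5,15)$ | $(2,1)$ |
| 3 | $K^+$ | $(4,6,21)$ | $(2,6)$ |
| 3 | $B_4+Z_4$ | $(5,7,27)$ | $(2,11)$ |

Using Split and Nest, a seed at $(d_0,u_0)$ yields a drawing with a cap and the same slack at every $(d_0+5a,\,u_0+15b)$ with integers $a,b\ge0$. Sorting by $u$ modulo 15 shows which pairs are missed. The congruences below are modulo 5.

**Residue 0:** $(d,u)\equiv(3,0)$. The pairs missed are those with $u\in\{5,10\}$, those with $d=3$ and $15\nmid u$, and $(d,u)=(8,25)$. When $d=3$ we have $u=5x-15$, so the second family is (E3). The last pair is $(x,y)=(9,17)$. All are exceptional.

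**Residue 1:** $(d,u)\equiv(1,2)$. The pairs missed are those with $u\in\{2,7,12\}$, those with $d=1$, and $(d,u)=(6,22)$, which is $(x,y)=(8,14)$. All are exceptional.

**Residue 2:** $(d,u)\equiv(4,4)$. Only $(d,u)=(4,9)$ is missed. This is the exceptional pair $(x,y)=(5,9)$.

**Residue 3:** $(d,u)\equiv(2,1)$. No pair is missed.

**Residue 4:** $(d,u)\equiv(0,3)$. If $d\ge5$, apply Add to the residue 2 drawing at $(d-1,u+1)$. This works unless $(x,y)=(5,10)$.

For $(x,y)=(5,10)$, take an auxiliary plane $K_{2,3}$ on five black vertices. Fill two of its faces with colour-reversed copies of $Z_4$. Divide the third into two triangles, put a cap in each, and erase the auxiliary edges. The result has 10 white vertices and 34 edges, so its slack is 4.

There remains the case $x=y\ge4$, where slack 4 means $m=6x-8$. This value is due to Karpov, but we include a construction. Draw disjoint auxiliary paths $b_1\ldots b_x$ and $w_1\ldots w_x$ on the sphere. Across the annulus between them, draw spokes $b_iw_j$ with $(i,j)$ in the cyclic order
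$$(1,2);\ \ (1,3),(2,4),\dots,(x-2,x);\ \ (x-1,x),(x,x-1);\ \ (x,x-2),\dots,(4,2),(3,1);\ \ (2,1).$$
Each coordinate travels once around its path, so the spokes can be drawn without crossings. They cut the annulus into four triangles and $2x-4$ quadrilaterals. Draw both diagonals in every quadrilateral and erase the paths.

The edges obtained are $b_iw_j$ for $1\le|i-j|\le3$ and $b_iw_i$ for $i\in\{1,2,x-1,x\}$, each exactly once. There are $6x-8$ of them.

### 4.4 Exceptional pairs

Every pair of residue 3 has been realised with slack 3 by a drawing containing a cap. The exceptional pairs are now handled as follows.

* If $r=0$, apply Add to the residue 3 drawing at $(d-1,u+1)$. The slack is 5.
* If $r=1$, apply Delete to the residue 3 drawing at $(d+1,u-1)$. The slack is 6.
* For $(x,y)=(5,9)$, apply Add twice to $B_4+Z_4$. The slack is 7.
* For $(x,y)=(3,3)$, take $K_{3,3}$. The slack is 9.

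These cases cover all exceptional pairs, and in each the slack is $r+5$.

### 4.5 Proof of Theorem 2

For $x\le y\le6x-12$, which forces $x\ge3$, the upper bound follows from Theorem 1 and Proposition 5. The graphs of §4.3 and §4.4 attain it.

For $y\ge6x-12$, the upper bound is (4). If $x=2$, it is attained by $K_{2,y}$. If $x\ge3$, start from $K_{3,6}$, apply Split $x-3$ times, and then apply Add $y-(6x-12)$ times. This is the construction of [2], and it has $6x+2y-12$ edges. ∎
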